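\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\GW}{\widehat{\mathrm{W}}}
\newcommand{\KV}[1]{K_0(\mathrm{Var}_{#1})}
\newcommand{\cm}{\chi^{mot}}
\newcommand{\cy}{\chi_{-y}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\qf}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Varieties up to homotopy]{The Grothendieck--Witt ring and the ring of varieties up to homotopy}
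\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a field of characteristic $0$. Call two elements of the Grothendieck ring of $k$-varieties homotopic if they are joined by a class over $k(t)$ whose motivic nearby fibre at every point of the affine line is independent of the local parameter. We prove that the $\chi_y$-genus and the motivic Euler characteristic are a complete set of invariants for this relation. In particular, the Grothendieck--Witt ring is the ring of varieties modulo homotopy and the class of the circle. This extends Serre's splitting principle from \'etale algebras to all varieties, for invariants which commute with nearby fibres. As an application, the motivic Euler characteristic respects power structures, as conjectured by Pajwani and P\'al.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Overview}

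Throughout, $k$ is a field of characteristic $0$. The motivic Euler characteristic, studied for instance in \cite{LR}, \cite{AMBOWZ} and \cite{LPLS}, attaches to a variety a virtual quadratic form whose rank is the usual Euler characteristic. We determine its kernel, and characterise it by a universal property which mentions neither quadratic forms nor cohomology.

\begin{defn}
Write $\GW(k)$ for the Grothendieck--Witt ring, $\qf{\alpha}$ for the form $\alpha x^2$, and $\mathrm{W}(k)$ for the quotient of $\GW(k)$ by $\mathbb{H}=\qf{1}+\qf{-1}$. Write $\KV{k}$ for the Grothendieck ring of varieties, and put $\LL=[\A^1]$. The \emph{motivic Euler characteristic} is the ring homomorphism
$$
\cm:\KV{k}\to\GW(k)
$$
which sends $f:X\to\Spec(k)$ to the trace of the identity of $f_!\mathbf{1}$ in the stable motivic homotopy category $\mathrm{SH}(k)$. Here $\mathrm{End}(\mathbf{1})=\GW(k)$ by Morel's theorem \cite{Mo}. For smooth projective $X$ it is given by the cup product form on Hodge cohomology \cite{LR}, \cite{AMBOWZ}. In particular $\cm(\LL)=\qf{-1}$, and $\cm$ sends an \'etale algebra to its trace form.

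The \emph{$\chi_y$-genus} is the ring homomorphism $\cy:\KV{k}\to\Z[y]$ given on smooth projective varieties by $\sum_p\chi(X,\Omega^p_X)(-y)^p$. It sends $\LL$ to $y$, and its value at $y=1$ is the rank of $\cm$.
\end{defn}

In \cite{PP}, Pajwani and P\'al construct a power structure on $\GW(k)$ and prove that $\cm$ takes symmetric powers to it in dimension $0$. Their last step is Serre's splitting principle \cite{GMS}, by which an invariant of \'etale algebras is determined by its values on products of algebras of degree at most $2$. We look for a geometric statement behind this principle which holds in every dimension. It uses the motivic nearby fibre, in the form of the ring homomorphism
$$
\Vol:\KV{K(s)}\to\KV{K}
$$
of Nicaise and Shinder \cite{NS}. One should think of $\Vol$ as the limit at $s=0$. We recall it in Theorem \ref{NS}.

\begin{defn}\label{homotopy}
Let $x\in\KV{k(t)}$. For a field extension $K/k$ and a M\"obius transformation $\varphi\in\PGL_2(K)$, let $\varphi^*x\in\KV{K(s)}$ be the result of substituting $t=\varphi(s)$. We call $x$ a \emph{homotopy} if, for all $K$ and all $\varphi$ with $\varphi(0)\neq\infty$, the class $\Vol(\varphi^*x)\in\KV{K}$ depends only on $p=\varphi(0)$. We then denote this class by $x(p)$. Two elements of $\KV{k}$ are \emph{homotopic} if they equal $x(0)$ and $x(1)$ for some homotopy $x$.
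\end{defn}

A homotopy is thus a family which has a limit at every point of the line. For example, $z^2=t$ is not a homotopy, since its limit along $t=cs$ is $z^2=c$. Homotopies form a ring containing the constant classes, so the elements homotopic to $0$ form an ideal. Our main theorem computes the quotient.

\begin{thm}[Corollary \ref{main}]\label{A}
Two elements of $\KV{k}$ are homotopic if and only if they have the same $\chi_y$-genus and the same motivic Euler characteristic. The ring of homotopy classes is
$$
\{(p,q)\in\Z[y]\times\GW(k): p(1)=\mathrm{rank}(q)\}.
$$
The kernel of $\cm$ is generated by the elements homotopic to $0$ and the class of the circle $u^2+v^2=1$.
\end{thm}

So $\cm$ is the universal homotopy invariant motivic measure which vanishes on the circle. This can be read as an analogue of Morel's theorem for the ring of varieties. Its closest predecessor is the presentation of algebraic cobordism by double point degenerations, due to Levine and Pandharipande \cite{LP}. Their relations involve two fibres of a family and put no condition on the others, and the resulting ring does not depend on $k$. Here quadratic forms appear because a limit is required at every point. In dimension $0$ our argument is related to Milnor's exact sequence \cite{Mi} and to Ormsby's principal quadratic divisors \cite{Or}.

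The proof has three steps. We first show that a pencil with nodal fibres becomes a homotopy after subtracting one quadric for each node. Two explicit pencils then give Witt's relations among quadratic algebras, and express every quadric through varieties of smaller dimension. Finally we pass from quadrics to all varieties, using the reduction to hypersurfaces which is familiar from \cite{LP}.

Theorem \ref{A} gives the splitting principle that we were looking for.

\begin{thm}[Corollary \ref{splitting}]\label{B}
Let $M$ be $\GW$, $\mathrm{W}$, or Galois cohomology with finite coefficients. Let $a:\KV{K}\to M(K)$ be maps, not necessarily additive, which are natural in the extension $K/k$. Then $a$ commutes with limits if and only if it factors through $(\cy,\cm)$. In that case it is determined by its values on the classes $x_0+[\Spec(E)]$, where $x_0$ is defined over $\Q$ and $E$ is a product of quadratic \'etale algebras.
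\end{thm}

It follows that, among invariants which commute with limits, $\cm$ has no analogue at odd primes and no refinement by the variable $y$; see Remark \ref{consequences}.

We apply this method to the symmetric powers $X^{(n)}$. Put $t_\alpha=\qf{2}+\qf{\alpha}-\qf{1}-\qf{2\alpha}$. The power structure of \cite{PP} consists of maps $a_n:\GW(k)\to\GW(k)$ such that $q\mapsto\sum_n a_n(q)T^n$ takes sums to products and $a_n(\qf{\alpha})=\qf{\alpha^n}+\binom n2t_\alpha$.

\begin{thm}[Corollary \ref{powers}]\label{C}
For every quasi-projective variety $X$ over $k$ and every $n$, we have $\cm(X^{(n)})=a_n(\cm(X))$.
\end{thm}

This is the conjecture of Pajwani and P\'al, stated as Conjecture 1.14 in \cite{Pa}. Beyond dimension $0$, it was proved for cellular varieties in \cite{PRV}, for curves in \cite{BV}, and for fields containing $\overline{\Q}$ by P\'al \cite{Pa}; see also \cite{BM}. Over the latter fields the terms $t_\alpha$ vanish. From \cite{PP} we use the existence of the $a_n$ and the case of a quadratic algebra. Our proofs rely on resolution of singularities, and we make no claim in positive characteristic.

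\section{Limits and homotopies}

We first recall what we need about nearby fibres, and deduce the easy half of Theorem \ref{A}. We then construct the homotopies used in the other half.

\subsection{Nearby fibres}
For a field $K$ of characteristic $0$, put $S=\Spec(K[s]_{(s)})$. If $\cX$ is an $S$-scheme, $\cX_\eta$ and $\cX_0$ are its generic and special fibres.

\begin{defn}
A \emph{double point model} is a regular, flat, projective $S$-scheme $\cX$ whose special fibre is the divisor $A+B$, where $A$ and $B$ are smooth and meet transversally. Either of $A$ and $B$ may be empty or disconnected, so smooth projective $S$-schemes are included.
\end{defn}

\begin{thm}[Section 3.1 of \cite{NS}]\label{NS}
There is a ring homomorphism $\Vol:\KV{K(s)}\to\KV{K}$, unchanged by the substitutions $s\mapsto s^n$, with the following property. If $\cX$ is regular, flat and projective over $S$, and $\cX_0=\sum_{i\in I}N_iE_i$ has strict normal crossings, then
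\begin{equation}\label{snc}
\Vol(\cX_\eta)=\sum_{\emptyset\neq J\subseteq I}(1-\LL)^{|J|-1}[\widetilde E_J^\circ].
\end{equation}
Here $E_J^\circ$ is the set of points lying on exactly the $E_j$ with $j\in J$, and $\widetilde E_J^\circ$ is its Denef--Loeser cover, which has degree $\gcd_{j\in J}N_j$. In particular, for a double point model,
\begin{equation}\label{dp}
\Vol(\cX_\eta)=[A]+[B]-(1+\LL)[A\cap B].
\end{equation}
\end{thm}

\begin{defn}
From now on $M$ is one of the functors $\GW$, $\mathrm{W}$ or $H^i(-,C)$ on extensions of $k$, where $C$ is a finite Galois module over $k$. The field $K_\infty=\bigcup_nK((s^{1/n}))$ is henselian with residue field $K$ and divisible value group, so $M(K)\to M(K_\infty)$ is bijective. We obtain a \emph{specialisation map}
$$
\spe:M(K(s))\to M(K_\infty)\cong M(K),
$$
which is unchanged by $s\mapsto s^n$. On $\GW$ it is the ring homomorphism with $\spe\qf{us^m}=\qf{u(0)}$ for $u$ a unit at $0$.
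\end{defn}

\begin{lemma}\label{constant}
Let $m\in M(k(t))$. Suppose that for all $K/k$ and all $\varphi\in\PGL_2(K)$ with $\varphi(0)\neq\infty$, the element $\spe(\varphi^*m)$ depends only on $\varphi(0)$. Then $m$ comes from $M(k)$.
\end{lemma}
\begin{proof}
Suppose first that $M=\mathrm{W}$. Take a closed point of $\A^1$ with residue field $\kappa$ and coordinate $p\in\kappa$. The completion of $k(t)$ there is $\kappa((t-p))$, over which $m=m_0+\qf{t-p}m_1$ with $m_0,m_1\in\mathrm{W}(\kappa)$. Let $K=\kappa(c)$ with $c$ transcendental. Comparing $\varphi=p+cs$ with $\varphi=p+s$ gives $\qf{c}m_1=m_1$ in $\mathrm{W}(K)$, and taking the residue at $c=0$ gives $m_1=0$. Thus $m$ has no residues on $\A^1$, and it is constant by Milnor's exact sequence \cite[Theorem 5.3]{Mi}. The case of $\GW$ follows, as the kernel of $\GW\to\mathrm{W}$ is $\Z\mathbb{H}$. For cohomology, write $m=m_0+(t-p)\cup m_1$ with $m_1\in H^{i-1}(\kappa,C(-1))$, and argue in the same way using the residue sequence of \cite[Part I, \S9]{GMS}.
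\end{proof}

The next statement collects known properties of Ayoub's nearby cycles. See \cite{Az} for a similar use of them.

\begin{thm}[\cite{Ay}, \cite{AIS}, \cite{LPLS}]\label{nu}
To each quasi-projective $S$-scheme $\cX$ and each locally closed subvariety $Z\subseteq\cX_0$ one can attach $\nu(\cX,Z)\in\GW(K)$ so that the following hold.
\begin{enumerate}
\item $\nu(\cX,Z)$ is additive for finite partitions of $Z$ into locally closed subvarieties.
\item If an \'etale $S$-morphism $\cX'\to\cX$ maps $Z'$ isomorphically onto $Z$, then $\nu(\cX',Z')=\nu(\cX,Z)$.
\item If $\cX$ is projective over $S$, then $\nu(\cX,\cX_0)=\spe(\cm(\cX_\eta))$. Here $\cX_\eta$ may be singular.
\item If $\cX$ is as in \eqref{snc}, then $\nu(\cX,\cX_0)=\cm(\Vol(\cX_\eta))$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\Psi_{\cX}:\mathrm{SH}(\cX_\eta)\to\mathrm{SH}(\cX_0)$ be the nearby cycle functor of \cite[Chapter 3]{Ay}. It preserves constructible objects, and commutes with smooth pullback and projective pushforward. For $g:Z\to\Spec(K)$, the object $g_!(\Psi_{\cX}\mathbf{1}|_Z)$ is constructible, hence dualisable. Let $\nu(\cX,Z)$ be the trace of its identity. Then (1) follows from the localisation triangle and the additivity of traces \cite{May}, and (2) from compatibility with smooth pullback.

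The functor $\Psi_S:\mathrm{SH}(K(s))\to\mathrm{SH}(K)$ is symmetric monoidal \cite[\S3.5]{Ay} and induces $\spe$ on endomorphisms of the unit \cite[\S8]{LPLS}. Together with compatibility with pushforward this gives (3). Finally, by \cite[\S8]{AIS} the class of $\Psi_{\cX}\mathbf{1}$ in the Grothendieck group of constructible objects is the compactly supported motive of the right side of \eqref{snc}, regarded as a class over $\cX_0$. This gives (4).
\end{proof}

\begin{cor}\label{easy}
We have $\cm\circ\Vol=\spe\circ\cm$ and $\cy\circ\Vol=\cy$. Consequently homotopic classes have the same image under $(\cy,\cm)$.
\end{cor}
\begin{proof}
By resolution of singularities, $\KV{K(s)}$ is generated by the varieties $\cX_\eta$ occurring in \eqref{snc}. The first identity therefore follows from Theorem \ref{nu}. For the second we descend to a finitely generated field, and so may take $K=\mathbb{C}$. The Hodge--Deligne polynomial of the right side of \eqref{snc} is that of the limit mixed Hodge structure, whose Hodge filtration has the same graded dimensions as that of a smooth fibre; see \cite{PS}.

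If $x$ is a homotopy, then $\cy(x(0))=\cy(x)=\cy(x(1))$. Moreover $\cm(x)$ is constant by Lemma \ref{constant}, so $\cm(x(0))=\cm(x(1))$.
\end{proof}

We will only need homotopies whose limits can be computed by \eqref{dp}. Keeping track of this will be useful for symmetric powers.

\begin{defn}
Let $D(K)\subseteq\KV{K(s)}$ be the subgroup generated by the varieties which, after some substitution $s\mapsto s^n$, become the generic fibre of a double point model. A homotopy $x$ is \emph{elementary} if $\varphi^*x\in D(K)$ for all $K$ and $\varphi$ as in Definition \ref{homotopy}. Let $N(k)\subseteq\KV{k}$ be the group of differences $x(0)-x(1)$, where $x$ is an elementary homotopy, and write $\approx$ for congruence modulo $N(k)$.

For a finite extension $k'/k$, let $\tr_{k'/k}:\KV{k'}\to\KV{k}$ be the additive map which regards a $k'$-variety as a $k$-variety. We use the same symbol for $k'(t)/k(t)$.
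\end{defn}

\begin{lemma}\label{formal}
The group $N(k)$ is an ideal, and $\tr_{k'/k}N(k')\subseteq N(k)$. If $x$ is an elementary homotopy, then $x(b)\approx x(b')$ for all $b,b'\in k$.
\end{lemma}
\begin{proof}
Smooth projective varieties generate $\KV{k}$, and the product of one with a double point model is a double point model. This gives the first claim.

Let $x$ be an elementary homotopy over $k'$, and write $K\otimes_kk'=\prod_jK_j$. Then $\varphi^*\tr_{k'/k}x=\sum_j\tr_{K_j/K}\varphi^*x$. A double point model over $K_j$ is also one over $K$, so this class lies in $D(K)$. By \eqref{dp} its limit is $\sum_j\tr_{K_j/K}x(\varphi(0))$. Hence $\tr_{k'/k}x$ is an elementary homotopy, with endpoints $\tr_{k'/k}x(0)$ and $\tr_{k'/k}x(1)$. The last claim follows by an affine change of the variable $t$.
\end{proof}

\subsection{Homotopies from pencils}

\begin{defn}
For a nondegenerate quadratic form $q$ of rank $d+1$ and a nonzero scalar $c$, let $Q(q,c)$ be the class of the smooth $d$-dimensional projective quadric $q(v)=cz^2$.

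Let $Y$ be smooth of pure dimension $d+1$, and let $P$ be a closed point which is a nondegenerate critical point of a morphism $\pi:Y\to\A^1$. We write $t_P\in k(P)$ for the critical value, $q_P$ for the quadratic part of $\pi-t_P$ at $P$, and $\tr_P$ for $\tr_{k(P)/k}$.
\end{defn}

\begin{lemma}\label{nodes}
Let $Y$ be smooth of pure dimension $d+1$ and let $\pi:Y\to\A^1$ be projective. Assume one of the following.
\begin{enumerate}
\item[(a)] All critical points of $\pi$ are nondegenerate.
\item[(b)] $Y$ is a double point model at $t=0$, and all critical points in the other fibres are nondegenerate.
\end{enumerate}
Let $P$ run over the closed critical points, omitting those over $0$ in case (b). Then
$$
x_\pi=[Y_\eta]-\sum_P\tr_P\,Q(q_P,t-t_P)
$$
is an elementary homotopy. If $b\in k$ and $Y_b$ is smooth, then $x_\pi(b)=[Y_b]-\sum_P\tr_PQ(q_P,b-t_P)$. In case (b) the same formula holds for $b=0$, with $[Y_0]$ replaced by the right side of \eqref{dp}.
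\end{lemma}
\begin{proof}
The definition of $x_\pi$ commutes with extension of $k$, so let $\varphi\in\PGL_2(k)$, with $\varphi(0)=p\in k$ and $\varphi'(0)=c$. Consider first the quadric $Q(q_P,\varphi(s)-t_P)$. If $t_P\neq p$ it has good reduction, with limit $Q(q_P,p-t_P)$. If $t_P=p$, put $s=r^2$. Then $\varphi(s)-t_P=r^2(c+\cdots)$, so the quadric acquires good reduction, with limit $Q(q_P,c)$.

If no $t_P$ equals $p$, then $Y$ is a double point model at $p$, and the limit of $\varphi^*Y_\eta$ is given by \eqref{dp}. This proves the lemma at such points, including the formulas for the values.

Otherwise consider the hypersurface $\pi=\varphi(r^2)$ in $Y\times\Spec(k[r]_{(r)})$. It is smooth over $k[r]_{(r)}$ except at the points $(P,0)$ with $t_P=p$. There it has ordinary double points, with tangent cones $q_P(v)=cr^2$. Blowing up these points gives a regular scheme. The divisor of $r$ on it is $A+B$, where $A$ is the blow-up of $Y_p$ at the points $P$ and $B$ is the union of the exceptional quadrics. Both are smooth, and they meet transversally along the projective quadrics $q_P=0$. (If $d=0$, then $A$ is the complement of the points $P$ in $Y_p$, and $A\cap B$ is empty.) So this is a double point model, and
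$$
\Vol(\varphi^*Y_\eta)=[A]-(1+\LL)[A\cap B]+\sum_{t_P=p}\tr_PQ(q_P,c).
$$
Only the last sum depends on $\varphi$, and it cancels in $\Vol(\varphi^*x_\pi)$.
\end{proof}

The next lemma lets us evaluate $x_\pi$ at infinity.

\begin{lemma}\label{infinity}
Let $\pi$ be as in Lemma \ref{nodes}(a), and let $Y^\infty\to\A^1\setminus\{0\}$ be smooth and projective. Suppose that for all $K/k$ and all $\psi(s)=c/s+c'$, with $c\in K^\times$ and $c'\in K$, the varieties $\psi^*Y_\eta$ and $\psi^*Y^\infty_\eta$ acquire smooth projective models with isomorphic special fibres after extracting a root of $s$. Then for all $b\in k$ and $c\in k^\times$,
$$
x_\pi(b)\approx[Y^\infty_c]-\sum_P\tr_PQ(q_P,c).
$$
In particular, the right side is independent of $c$ modulo $N(k)$.
\end{lemma}
\begin{proof}
Put $x^\infty=[Y^\infty_\eta]-\sum_P\tr_PQ(q_P,t)$, and let $w$ be obtained from $x_\pi-x^\infty$ by substituting $1/t$ for $t$. We claim that $w$ is an elementary homotopy with $w(0)=0$. Away from $0$ the required properties follow from Lemma \ref{nodes}, since the terms of $x^\infty$ have good reduction there. At $0$ we must take the limit of $x_\pi-x^\infty$ along $\psi(s)=c/s+c'$. After putting $s=r^2$, the quadrics $Q(q_P,\psi-t_P)$ and $Q(q_P,\psi)$ both have good reduction $Q(q_P,c)$. With the hypothesis on $Y^\infty$, this proves the claim.

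Lemma \ref{formal} now gives $w(1/c)\approx0$. This is the required formula for $b=c$, and $x_\pi(b)\approx x_\pi(c)$.
\end{proof}

\begin{lemma}\label{linear}
Let $V$ be smooth and projective of pure dimension $d+1$. Let $A,B\subset V$ be smooth divisors meeting transversally, with $B$ possibly empty, such that $A+B$ is very ample. For a general $C\in|A+B|$, let $A'$ be the blow-up of $A$ along $A\cap B\cap C$. Then
$$
[C]\approx[A']+[B]-(1+\LL)[A\cap B]+\sum_j\tr_{k_j/k}(Q_j-Q_j'),
$$
where $Q_j$ and $Q_j'$ are classes of smooth $d$-dimensional quadrics over finite extensions $k_j/k$.
\end{lemma}
\begin{proof}
Let $f_A,f_B,f_C$ be sections defining the three divisors. By Bertini's theorem we may assume that $C$ is smooth and transversal to $A$, $B$ and $A\cap B$. We may also assume that $g=f_C/(f_Af_B)$ has only nondegenerate critical points on $U=V\setminus(A\cup B)$. Indeed, as $f_C$ varies the differentials $dg$ span every cotangent space of $U$. So the pairs $(u,f_C)$ with $dg(u)=0$ form a smooth variety of the same dimension as the space of sections. In characteristic $0$ it is \'etale over a dense open set of sections.

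Let $Y'\subset V\times\A^1$ be given by $(1-t)f_Af_B+tf_C=0$. Its fibres over $0$ and $1$ are $A+B$ and $C$. Over $t\neq0$, the projection to $\A^1$ is smooth at points lying over $A\cup B$, by transversality. The part of $Y'$ over $U$ is the graph of $1/(1-g)$, so it is smooth and its critical points are nondegenerate.

Over $t=0$ the variety $Y'$ is singular only along $A\cap B\cap C$. There it has an equation $ab=\tau c$, where $a,b,c$ are local equations of the divisors and $\tau=t/(t-1)$. Let $Y$ be the blow-up of $Y'$ along $A\times\{0\}$. This changes nothing on the smooth locus of $Y'$, and above the singular locus it has the two charts
$$
\tau=au,\quad b=uc\qquad\text{and}\qquad a=\tau v,\quad c=vb.
$$
They show that $Y$ is smooth, and that its fibre over $0$ is the union of $A'$ and a copy of $B$, meeting transversally along $A\cap B$. So $\pi:Y\to\A^1$ satisfies Lemma \ref{nodes}(b), and the assertion is the relation $x_\pi(1)\approx x_\pi(0)$.
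\end{proof}

\section{Determining varieties up to homotopy}

We now prove Theorem \ref{A}. We treat quadratic algebras, then quadrics, and then arbitrary varieties.

\subsection{Quadratic \'etale algebras}

\begin{defn}
For $\alpha\in k^\times$ let $e(\alpha)$ be the class of $\Spec(k[z]/(z^2-\alpha))$. It depends only on the square class of $\alpha$. We have $e(1)=2$ and $\cm(e(\alpha))=\qf{2}+\qf{2\alpha}$. Let $E_k\subseteq\KV{k}$ be the subgroup generated by $1$ and the $e(\alpha)$.
\end{defn}

\begin{lemma}\label{reciprocity}
Let $f\in k[t]$ be separable of degree $m$, with leading coefficient $\lambda$ and $f(0)\neq0$. Let $\theta$ run over its roots up to conjugacy. Then for every $c\in k^\times$,
$$
e(f(0))-\sum_\theta\tr_{k(\theta)/k}\,e(-\theta f'(\theta))\approx e(\lambda c^m)-\sum_\theta\tr_{k(\theta)/k}\,e(cf'(\theta)).
$$
\end{lemma}
\begin{proof}
Let $Y$ be the curve $v^2=f(t)$, with its projection to the $t$-line. The critical points are $P=(\theta,0)$, with $q_P=v^2/f'(\theta)$, so $Q(q_P,c)=e(cf'(\theta))$. Let $Y^\infty$ be the curve $v^2=\lambda t^m$ over $t\neq0$. After substituting $t=cr^{-2}+c'$ and rescaling $v$ by $r^m$, both curves become finite \'etale over $k[r]_{(r)}$, with special fibre $v^2=\lambda c^m$. The same holds over any extension of $k$. Now apply Lemma \ref{infinity} with $b=0$.
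\end{proof}

The lift of $\qf{\alpha}$ in the following statement is the one used in \cite{PP} to show that $\cm$ is surjective.

\begin{cor}\label{section}
There is an additive map $\sigma:\GW(k)\to\KV{k}/N(k)$ with
$$
\sigma\qf{\alpha}=e(2\alpha)-e(2)+1.
$$
It satisfies $\cm\circ\sigma=\mathrm{id}$ and $\cy\circ\sigma=\mathrm{rank}$, and its image is the image of $E_k$.
\end{cor}
\begin{proof}
Let $\alpha,\beta,\alpha+\beta\in k^\times$. Take $f=-(\alpha+\beta)(t+\alpha)(t-\beta)$ and $c=\alpha+\beta$ in Lemma \ref{reciprocity}. Since $f'(-\alpha)=(\alpha+\beta)^2=-f'(\beta)$, we get
$$
e(\alpha\beta(\alpha+\beta))-e(\alpha)-e(\beta)\approx e(-\alpha-\beta)-e(\alpha+\beta)-e(-\alpha-\beta),
$$
that is, $e(\alpha)+e(\beta)\approx e(\alpha+\beta)+e(\alpha\beta(\alpha+\beta))$. The group $\GW(k)$ is generated by the $\qf{\alpha}$, subject to $\qf{\alpha\beta^2}=\qf{\alpha}$ and $\qf{\alpha}+\qf{\beta}=\qf{\alpha+\beta}+\qf{\alpha\beta(\alpha+\beta)}$ \cite[Chapter II, \S4]{La}. Applying our relation to $2\alpha$ and $2\beta$ shows that $\sigma$ is well defined.

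The maps $\cm$ and $\cy$ vanish on $N(k)$ by Corollary \ref{easy}, and the two formulas hold on the generators $\qf{\alpha}$. Finally $1=\sigma\qf{1}$ and $e(\alpha)-2=\sigma(\qf{2\alpha}-\qf{2})$.
\end{proof}

The induction in the next proof is modelled on the one behind Milnor's exact sequence.

\begin{lemma}\label{transfers}
For every finite extension $k'/k$ and all $\alpha,\beta\in k'^\times$, we have $\tr_{k'/k}(e(\alpha)-e(\beta))\in E_k+N(k)$.
\end{lemma}
\begin{proof}
We use induction on $m=[k':k]$, the case $m=1$ being clear. Let $m\geq2$, and write $T(\alpha)$ for the class of $\tr_{k'/k}e(\alpha)$ modulo $E_k+N(k)$. Let $\theta$ be a primitive element of $k'/k$, with minimal polynomial $g$. We claim that $T(\alpha\theta)=T(\alpha)$ for all $\alpha$.

Write $\alpha=-g'(\theta)h(\theta)$ with $h\in k[t]$ of degree less than $m$. Removing square factors from $h$ changes $\alpha$ by a square, so we may assume that $h$ is separable. The claims for $\alpha$ and for $\alpha/\theta$ are equivalent, so we may also assume that $h(0)\neq0$. Apply Lemma \ref{reciprocity} to $f=gh$ and $c=-1$. It gives
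$$
\sum_\xi\tr_{k(\xi)/k}\big(e(-\xi f'(\xi))-e(-f'(\xi))\big)\in E_k+N(k),
$$
where $\xi$ runs over the roots of $f$ up to conjugacy. The roots of $h$ contribute elements of $E_k+N(k)$, by induction. The remaining term is $\tr_{k'/k}(e(\alpha\theta)-e(\alpha))$, which proves the claim.

As $k$ is infinite, the primitive elements form a dense Zariski open subset of the $k$-vector space $k'$. So every element of $k'^\times$ is a quotient of two primitive elements, and $T$ is constant.
\end{proof}

\subsection{Quadrics}

\begin{defn}
For $d\geq1$, let $F_d(k)\subseteq\KV{k}$ be the $\Z[\LL]$-submodule generated by the varieties of dimension less than $d$. Let $F_0(k)$ be the $\Z[\LL]$-submodule generated by $E_k$.
\end{defn}

Birational varieties of dimension $d$ are congruent modulo $F_d(k)$. For $d\geq1$ these submodules are preserved by the maps $\tr_{k'/k}$ and by multiplication by $e(\alpha)$. A smooth quadric of dimension $d\geq1$ with a rational point is rational, so its class lies in $F_d(k)$. If $d=1$, this class is $1+\LL$. We show that, up to homotopy, the rational point is not needed.

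\begin{propn}\label{quadrics}
The class of every smooth projective quadric of dimension $d\geq1$ lies in $F_d(k)+N(k)$. If $d=1$, it is congruent to $1+\LL$ modulo $N(k)$.
\end{propn}
\begin{proof}
Every such class has the form $Q(\qf{\beta}\oplus q,1)$, with $q$ of rank $d$. Fix $q$. For $\alpha\in k^\times$ we study the function
$$
G(w,v)=(w^2-\alpha)^2+q(v)
$$
on $\A^{d+1}$. To make it proper, we use the $\PP^d$-bundle over $\PP^1$ with homogeneous coordinates $(w,z;u,v)$, where $(w,z)\neq0$, $(u,v)\neq0$, and $(w,z;u,v)$ is identified with $(\rho w,\rho z;\rho^{-2}\tau u,\tau v)$ for nonzero $\rho$ and $\tau$. In its product with $\A^1$, let $Y$ be the hypersurface
$$
u^2\big((w^2-\alpha z^2)^2-tz^4\big)+q(v)=0,
$$
and let $\pi:Y\to\A^1$ be the projection. In the chart $z=u=1$, this is the graph of $G$. At a point of $Y$ with $uz=0$ we have $v\neq0$, so some derivative of the equation with respect to $v$ is nonzero, and $\pi$ is smooth there. Hence $Y$ is smooth, and the critical points of $\pi$ are those of $G$.

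These points have $v=0$, and either $w=0$ or $w^2=\alpha$. At the first, $q_P=\qf{-2\alpha}\oplus q$. At the others $q_P=\qf{4\alpha}\oplus q$, which is isometric to $\qf{1}\oplus q$ because $\alpha$ is a square in $k(P)$.

Let $Y^\infty$ be given by $u^2(w^4-tz^4)+q(v)=0$ over $t\neq0$, where it is smooth. Substitute $t=cr^{-4}+c'$ and replace $z$ by $rz$. The equation of $Y$ becomes
$$
u^2\big((w^2-\alpha r^2z^2)^2-(c+c'r^4)z^4\big)+q(v)=0,
$$
and that of $Y^\infty$ becomes the same equation with $\alpha=0$. Both have the smooth special fibre $Y^\infty_c$. By Lemma \ref{infinity}, the class
$$
[Y_c^\infty]-Q(\qf{-2\alpha}\oplus q,c)-e(\alpha)\,Q(\qf{1}\oplus q,c)
$$
is independent of $c\in k^\times$ modulo $N(k)$. Now $Y^\infty$ does not depend on $\alpha$. Comparing with the case $\alpha=1$, we find that
$$
\Delta(c)=Q(\qf{-2\alpha}\oplus q,c)-Q(\qf{-2}\oplus q,c)+(e(\alpha)-2)\,Q(\qf{1}\oplus q,c)
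$$
is independent of $c$ modulo $N(k)$.

Since $d\geq1$, the form $q$ takes a nonzero value $c_0$. From $\Delta(1)\approx\Delta(c_0)$ we get
$$
Q(\qf{-2\alpha}\oplus q,1)-Q(\qf{-2}\oplus q,1)\approx\Delta(c_0)-(e(\alpha)-2)\,Q(\qf{1}\oplus q,1).
$$
All four quadrics on the right have rational points. So the right side lies in $F_d(k)$, and it is zero if $d=1$. Apply this with $\alpha=-\beta/2$ and with $\alpha=-1/2$. It follows that $Q(\qf{\beta}\oplus q,1)$ is congruent to $Q(\qf{1}\oplus q,1)$ modulo $F_d(k)+N(k)$, and modulo $N(k)$ if $d=1$. The latter quadric has a rational point.
\end{proof}

\begin{cor}\label{lefschetz}
For all $\alpha\in k^\times$ we have $(1+\LL)(e(\alpha)-2)\approx0$.
\end{cor}
\begin{proof}
In $\PP^2$ let $A$ be the line $u=\alpha w$ and $B$ the conic $uw=v^2$. Both are isomorphic to $\PP^1$, and they meet transversally with $[A\cap B]=e(\alpha)$. A general cubic $C$ misses $A\cap B$. In Lemma \ref{linear} the terms $\tr_{k_j/k}(Q_j-Q'_j)$ lie in $N(k)$, by Proposition \ref{quadrics} over $k_j$ and Lemma \ref{formal}. Hence $[C]\approx(1+\LL)(2-e(\alpha))$. Choose $C$ general enough for this to hold for both $\alpha$ and $1$, and recall that $e(1)=2$.
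\end{proof}

\subsection{From quadrics to all varieties}

\begin{propn}\label{generation}
For every $d\geq0$, the class of a variety of dimension $d$ lies in $F_d(k)+N(k)$. Hence $\KV{k}=F_0(k)+N(k)$.
\end{propn}
\begin{proof}
We work in the quotient $\Gamma=\KV{k}/(F_d(k)+N(k))$. The terms $\tr_{k_j/k}(Q_j-Q'_j)$ of Lemma \ref{linear} vanish in $\Gamma$. For $d=0$ this is Lemma \ref{transfers}, and for $d\geq1$ it follows from Proposition \ref{quadrics} and Lemma \ref{formal}. Moreover $A'$ is birational to $A$, and $A\cap B$ has dimension less than $d$. So in $\Gamma$ that lemma reads
\begin{equation}\label{additive}
[C]=[A]+[B].
\end{equation}

Let $V$ be smooth and projective of pure dimension $d+1$. Taking $B$ empty in \eqref{additive}, we see that all smooth divisors of a very ample line bundle $\mathcal{L}$ have the same class $\gamma(\mathcal{L})\in\Gamma$. Taking $A$ and $B$ very ample, we see that $\gamma$ is additive. So it extends to a homomorphism $\gamma:\mathrm{Pic}(V)\to\Gamma$. Given any smooth divisor $A$, choose a smooth very ample $B$ transversal to $A$ such that $A+B$ is very ample. Then \eqref{additive} gives $\gamma(\mathcal{O}(A))=[A]$.

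Now let $X$ be irreducible of dimension $d$. It is birational to a hypersurface $X'\subset\PP^{d+1}$, say of degree $m$. By embedded resolution there is a composite $f:V\to\PP^{d+1}$ of blow-ups in smooth centres of codimension at least $2$ such that
$$
f^*X'=\widetilde X+\sum_im_iE_i,
$$
where the strict transform $\widetilde X$ and the exceptional divisors $E_i$ are smooth. (If $d=0$, then $f$ is the identity.) For a general hyperplane $H$, the divisor $f^*H$ is smooth and birational to $\PP^d$. Since $f^*X'$ is linearly equivalent to $mf^*H$, applying $\gamma$ gives
$$
[X]=[\widetilde X]=m[\PP^d]-\sum_im_i[E_i]\quad\text{in }\Gamma.
$$
The class of $\PP^d$ lies in $\Z[\LL]$, so it vanishes in $\Gamma$. Each $E_i$ is birational to the product of a projective space with a centre of dimension less than $d$, so its class vanishes too. This proves the first claim. As $N(k)$ is an ideal, we get $F_{d+1}(k)\subseteq F_d(k)+N(k)$, and the second claim follows.
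\end{proof}

\begin{cor}\label{main}
For $x\in\KV{k}$ the following are equivalent.
\begin{enumerate}
\item $x\in N(k)$.
\item $x$ is homotopic to $0$.
\item $\cy(x)=0$ and $\cm(x)=0$.
\end{enumerate}
The image of $(\cy,\cm)$ consists of the pairs $(p,q)$ with $p(1)=\mathrm{rank}(q)$. The kernel of $\cm$ is the ideal generated by $N(k)$ and the class of the circle $u^2+v^2=1$.
\end{cor}
\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by Corollary \ref{easy}. By Proposition \ref{generation}, the group $\KV{k}/N(k)$ is generated by the classes $\LL^i$ and $\LL^i(e(\alpha)-2)$. By Corollary \ref{lefschetz} the latter is congruent to $(-1)^i(e(\alpha)-2)$. So Corollary \ref{section} lets us write any $x$ as
\begin{equation}\label{normal}
x\approx p(\LL)+\sigma(q_0),\qquad p\in\Z[y],\quad\mathrm{rank}(q_0)=0.
\end{equation}
Then $\cy(x)=p$ and $\cm(x)=p(\qf{-1})+q_0$. This shows that (3) implies (1). As $p$ and $q_0$ can be chosen freely, it also determines the image.

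The circle has class $1+\LL-e(-1)$, whose image is $(y-1,0)$. This element generates the ideal of pairs with second coordinate zero, which gives the last claim.
\end{proof}

\section{Invariants of varieties and power structures}

We first deduce the splitting principle. We then check its hypothesis for symmetric powers, which proves Theorem \ref{C}.

\subsection{The splitting principle}

\begin{defn}
An \emph{invariant} is a family of maps $a:\KV{K}\to M(K)$, natural in the field extension $K/k$. It \emph{commutes with limits} if $\spe(a(x))=a(\Vol(x))$ for all $K$ and all $x\in\KV{K(s)}$.
\end{defn}

\begin{cor}\label{splitting}
An invariant commutes with limits if and only if it factors through $(\cy,\cm)$. It is then determined by its values on the classes $x_0+[\Spec(E)]$, where $x_0\in\KV{\Q}$ and $E$ is a product of quadratic \'etale algebras.
\end{cor}
\begin{proof}
Suppose that $a$ commutes with limits, and let $x$ be a homotopy over $K$. Then $\spe(\varphi^*a(x))=a(x(\varphi(0)))$, so $a(x)$ is constant by Lemma \ref{constant}. Thus $a(x(0))=a(x(1))$, and Corollary \ref{main} over $K$ gives the factorisation. Conversely, for $x\in\KV{K(s)}$ the classes $x$ and $\Vol(x)$ have the same $\cy$ and $\cm$ over $K_\infty$, by Corollary \ref{easy}. If $a$ factors through these, then $a(x)=a(\Vol(x))$ in $M(K_\infty)$.

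For the last claim use \eqref{normal}. For every large $m$ we can write $q_0=\sum_{i=1}^{2m}\qf{\alpha_i}-m\mathbb{H}$, and then
\begin{equation}\label{multi}
x\approx\big(p(\LL)-me(2)-me(-2)\big)+\sum_{i=1}^{2m}e(2\alpha_i).\qedhere
\end{equation}
\end{proof}

\begin{rem}\label{consequences}
Together with \cite{GMS}, this describes all invariants which commute with limits. We note two consequences.

Cohomological invariants of \'etale algebras with coefficients of odd order are constant \cite[Part I, \S24]{GMS}. In \eqref{multi} the first term depends only on $\cy(x)$ and $m$. So an invariant with such coefficients which commutes with limits depends only on the $\chi_y$-genus.

Next, there is no natural ring homomorphism $\KV{K}\to\GW(K)[y]$ which commutes with limits, sends \'etale algebras to their trace forms and sends $\LL$ to a multiple of $y$. It would have to kill $(1+\LL)(e(\alpha)-2)$. The constant coefficient would then give $\qf{2}+\qf{2\alpha}=2\qf{1}$ for all $\alpha$, which is false when $\alpha$ is not a square.

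The hypothesis on limits cannot be dropped. By Bittner's presentation \cite{Bi}, sending a smooth projective $X$ to the trace form of $H^0(X,\mathcal{O}_X)$ defines an additive invariant. It vanishes on multiples of $\LL$, so it does not kill $(1+\LL)(e(\alpha)-2)$.
\end{rem}

Since our homotopies are elementary, an additive invariant only has to be tested on double point models. We state this for the target needed below; the same proof applies to $M$.

\begin{cor}\label{criterion}
Let $Z:\KV{K}\to1+T\,\GW(K)[[T]]$ be maps which take sums to products and are natural in $K/k$. Suppose that $\spe(Z(\cX_\eta))=Z(\Vol(\cX_\eta))$ for every double point model $\cX$ over every $K$. Then $Z$ factors through $(\cy,\cm)$.
\end{cor}
\begin{proof}
Both $\spe$ and $\Vol$ are unchanged by $s\mapsto s^n$, so $\spe\circ Z=Z\circ\Vol$ on $D(K)$. If $x$ is an elementary homotopy, Lemma \ref{constant} therefore applies to each coefficient of $Z(x)$, and $Z(x(0))=Z(x(1))$. So $Z$ is trivial on $N(K)$, and Corollary \ref{main} applies.
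\end{proof}

\subsection{Compatibility with symmetric powers}

For a quasi-projective variety $X$ put
$$
Z(X)=\sum_{n\geq0}\cm(X^{(n)})T^n.
$$
This extends to maps on $\KV{K}$ which take sums to products and are natural in $K$; see \cite{GZLMH} and \cite{PP}. Symmetric powers of a double point model are singular, and we will not resolve them. Instead we cut the model into pieces and reassemble the pieces into families with constant generic fibre. The idea comes from the scissors relations over valued fields of Hrushovski and Kazhdan \cite{HK}.

\begin{defn}
Consider pairs $(\cX,W)$, where $\cX$ is a quasi-projective $S$-scheme and $W\subseteq\cX_0$ is a locally closed subvariety. Two pairs $(\cX,W)$ and $(\cX',W')$ are \emph{equivalent} if there is a pair $(\cU,W'')$ with \'etale $S$-morphisms to $\cX$ and $\cX'$ which map $W''$ isomorphically onto $W$ and $W'$. Taking fibre products shows that this relation is transitive. Two projective $S$-schemes $\cX$ and $\cX'$ are \emph{piecewise equivalent} if there are finite partitions $\cX_0=\coprod_iW_i$ and $\cX'_0=\coprod_iW'_i$ such that $(\cX,W_i)$ is equivalent to $(\cX',W'_i)$ for all $i$.
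\end{defn}

\begin{lemma}\label{sym}
If $\cX$ and $\cX'$ are piecewise equivalent, then $\spe(Z(\cX_\eta))=\spe(Z(\cX'_\eta))$.
\end{lemma}
\begin{proof}
Let $\cX^{(n)}$ be the symmetric power relative to $S$. It is projective over $S$. As we are in characteristic $0$, its fibres are the symmetric powers of the fibres of $\cX$. By parts (1)--(3) of Theorem \ref{nu}, it suffices to show that $\cX^{(n)}$ and $\cX'^{(n)}$ are piecewise equivalent.

The special fibre of $\cX^{(n)}$ is partitioned into the subvarieties $\prod_iW_i^{(n_i)}$ with $\sum_in_i=n$. Let $(\cU_i,W_i)$ be pairs realising the given equivalences. The map $\prod_i\cU_i^{n_i}\to\cX^n$, with products taken over $S$, is \'etale and equivariant for $\prod_iS_{n_i}\subseteq S_n$. The $W_i$ embed in $\cX$ with disjoint images. So a geometric point of $\prod_iW_i^{n_i}$ has the same stabiliser in $\prod_iS_{n_i}$ as its image has in $S_n$. The strictly henselian local rings of the quotients are the rings of invariants of these stabilisers. Therefore
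$$
\prod_i\cU_i^{(n_i)}\to\cX^{(n)}
$$
is \'etale in a neighbourhood of $\prod_iW_i^{(n_i)}$, and it maps this subvariety isomorphically onto the corresponding piece. The same holds with $\cX'$ in place of $\cX$.
\end{proof}

\begin{lemma}\label{local}
Let $\cX$ be a double point model of pure relative dimension $d$. Let $W$ be an irreducible subvariety of $\cX_0$, and put $r=d-\dim W$. After replacing $W$ by a dense open subset, $(\cX,W)$ is equivalent to
$$
\big((W\times\A^{r+1})\times_{\A^1}S,\ W\times\{0\}\big).
$$
Here the map $\A^{r+1}\to\A^1$ is $s=w_0w_1$ if $W\subseteq A\cap B$, and $s=w_0$ otherwise.
\end{lemma}
\begin{proof}
Spread $\cX$ out to a smooth $K$-variety over a neighbourhood of $0$ in $\A^1$. At the generic point of $W$ choose a regular system of parameters $w_0,\dots,w_r$ in which $s$ has the stated form. Choose also $d-r$ functions which restrict to a transcendence basis of $K(W)$. On an affine neighbourhood $U$ these functions define an \'etale map $U\to\A^{d-r}\times\A^{r+1}$. After shrinking, $W$ is the inverse image of $\A^{d-r}\times\{0\}$, so $W\times\A^{r+1}$ is also \'etale over $\A^{d-r}\times\A^{r+1}$. The fibre product of these two \'etale maps, with its diagonal copy of $W$, gives the equivalence.
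\end{proof}

\begin{propn}\label{continuous}
For every double point model $\cX$ we have $\spe(Z(\cX_\eta))=Z(\Vol(\cX_\eta))$.
\end{propn}
\begin{proof}
We may assume that $\cX$ has pure relative dimension $d$. Put $D=A\cap B$. Let $\mathcal{P}$ be the blow-up of $\PP^1\times S$ at a rational point of its special fibre. Its generic fibre is $\PP^1$, and its special fibre consists of two lines meeting at a point. Consider
\begin{align*}
\cX'&=\cX\amalg(D\times\PP^1\times S)\amalg(D\times\PP^1\times S),\\
\cX''&=(A\times S)\amalg(B\times S)\amalg(D\times\mathcal{P}).
\end{align*}
Both are double point models of relative dimension $d$. In both, the singular locus of the special fibre is $D$. In both, the smooth locus of the special fibre can be partitioned into $A\setminus D$, $B\setminus D$, two copies of $D\times\A^1$ and two copies of $D$. By Lemma \ref{local} and noetherian induction, $\cX'$ and $\cX''$ are piecewise equivalent.

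Apart from $\cX_\eta$, all the generic fibres which occur are defined over $K$. So Lemma \ref{sym} gives
$$
\spe(Z(\cX_\eta))\,Z(D\times\PP^1)^2=Z(A)\,Z(B)\,Z(D\times\PP^1).
$$
By \eqref{dp} this is the required identity.
\end{proof}

\begin{cor}\label{powers}
For every $x\in\KV{k}$ we have $Z(x)=\sum_na_n(\cm(x))T^n$. Hence $\cm:\KV{k}\to\GW(k)$ respects the power structures.
\end{cor}
\begin{proof}
Both sides take sums to products. Both are trivial on $N(k)$: the left side by Proposition \ref{continuous} and Corollary \ref{criterion}, and the right side by Corollary \ref{easy}. By \eqref{normal}, it suffices to compare them on $e(\alpha)$ and on $\LL^i$ for $i\geq0$.

The case of the quadratic algebra $e(\alpha)$ is proved in \cite[\S4.1]{PP}. The case of $\LL^i$ is contained in \cite{PRV}. It follows from Totaro's identity $[(\A^i)^{(n)}]=\LL^{in}$ \cite[Lemma 4.4]{Go}, together with $t_1=t_{-1}=0$. This proves the formula. By \cite[Proposition 2]{GZLMH}, the formula implies that $\cm$ respects the power structures.
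\end{proof}

\end{document}
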